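\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conj}{Width Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Zero-Free Regions for Sections of Power Series:\\
A Counterexample to the Width Conjecture\\ and the Sharp Exponent}
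\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast an entire function can grow when the partial sums of its Taylor series
have no zeros in a parabolic region $|y|\le\kappa x^{1-\tau/2}$, $x\ge x_0$. The Width
Conjecture of Saff and Varga predicts that its order is at most $\tau$. We show that the
conjecture is false for every $\tau>0$, and we determine the correct bound: the order is
at most $5\tau/4$, and this value is attained. For real Taylor coefficients and a region
around the real axis, we prove that the conjectured bound does hold.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The zeros of the partial sums, or sections, of a power series have been studied since the
work of Jentzsch and Szeg\H o. For entire functions, a guiding principle is that a large
region free of such zeros forces slow growth. Carlson \cite{Ca} proved that if all sections
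are zero-free in a sector, then the function has order zero, and Ganelius \cite{Ga} refined
this to the bound $O(\log^2r)$ for the logarithm of the maximum modulus.

Thinner regions are compatible with positive order. Newman and Rivlin \cite{NR} discovered
that the sections of $e^z$ have no zeros inside a parabola, and Saff and Varga \cite{SV}
showed that one may take the region $y^2\le4(x+1)$, $x>-1$. This led Saff and Varga, in the
1970s, to their Width Conjecture: for a function of order $\lambda$, the width of a
zero-free region at distance $x$ cannot grow with an exponent larger than $1-\lambda/2$.

The conjecture is the theme of the monograph of Edrei, Saff and Varga \cite{ESV}, which
treats the Mittag-Leffler functions and a class of canonical products with negative zeros.
Vargas \cite{Va} later established it for classes of functions with prescribed exponential
asymptotics, by Riemann--Hilbert methods. These works need precise asymptotic information
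on the function, and the exponent $\lambda/2$ reflects the Gaussian window around a
non-degenerate saddle point. To our knowledge the general case has remained open.

This paper has two main results. First, we disprove the conjecture: for every
$\lambda>0$ there is an entire function of order $\lambda$ whose sections are all zero-free
in a region of width $x^{1-2\lambda/5}$. Second, we prove that the exponent $1-2\lambda/5$
cannot be increased, with no regularity assumption on the function. The latter proof also
yields the conjectured exponent for real power series along the real axis.

The counterexample has features in common with the analysis of cusp points of correlated Wishart
matrices by Hachem, Hardy and Najim \cite{HHN}. Their phase function is a linear term plus
a sum of logarithms. At a cusp its critical point degenerates, and the window in which
the integrand varies slowly widens from $N^{-1/2}$ to $N^{-1/4}$. They treat this window by
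a Taylor expansion at a suitably tuned finite-$N$ point, and elsewhere they use only the sign
of the real part of the phase. We use phases of the same form, and the same two-part
analysis, to let one polynomial overtake another of very different degree without creating
zeros. In \cite{HHN} the singularities of the phase are real, which limits the degeneracy.
Ours are not real, and we can tune the degeneracy to any order.

Several ingredients are borrowed. That a sum of exponentials can locally imitate a
frequency outside its band is the superoscillation phenomenon, see Berry \cite{Be}. That a
polynomial of degree $b$ with coefficients of comparable size can vanish at $1$ to order
about $\sqrt b$, and not more, is known from Borwein, Erd\'elyi and K\'os \cite{BEK}. Our
upper bound rests on a multi-interval statement in the same spirit, which we derive from
weighted Fekete points \cite{ST} and the electrostatic identity of Stieltjes. Normal family
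arguments for the ratio of a section to its last term are classical in this subject.

The results are stated in Section \ref{sec:results}. The counterexample is built in Section
\ref{sec:construction}, the growth bound is proved in Section \ref{sec:bound}, and real
coefficients are treated in Section \ref{sec:real}.

\section{Statement of the main results}\label{sec:results}

\subsection{Parabolic regions and the Width Conjecture}

For an entire function $f(z)=\sum_{j\ge0}a_jz^j$, we write
\[
s_n(z)=\sum_{j=0}^na_jz^j,\qquad M_f(r)=\max_{|z|=r}|f(z)|,\qquad
\lambda=\limsup_{r\to\infty}\frac{\log\log M_f(r)}{\log r}
\]
for its \textbf{sections}, its maximum modulus and its \textbf{order}. Given $\tau>0$ and
constants $\kappa,x_0>0$, the associated \textbf{parabolic region} is
\[
\cP_\tau=\big\{x+iy:\ x\ge x_0,\ |y|\le\kappa x^{1-\tau/2}\big\}.
\]
Its angular opening at distance $r$ is comparable to $r^{-\tau/2}$. The conjecture of Saff
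and Varga reads as follows, see \cite{ESV,Va}.

\begin{conj}
If $f$ is entire of finite order $\lambda>\tau$, then there is an infinite set $\mathcal N$
of indices such that every rotation of $\cP_\tau$ about the origin contains a zero of some
$s_n$ with $n\in\mathcal N$.
\end{conj}

\subsection{Failure of the conjecture}

\begin{theorem}\label{th:example}
For all $\tau,\kappa,x_0>0$ there is an entire function of order $5\tau/4$ none of whose
sections vanishes in $\cP_\tau$.
\end{theorem}

The function is obtained by concatenating the polynomials of the next proposition.

\begin{proposition}\label{prop:poly}
Let $0<\eps<1/10$. For every sufficiently large $\sigma$ there is a polynomial
$P(z)=1+\sum_{j\ge1}\alpha_jz^j$ such that
\begin{itemize}
\item[\rm(a)] every section of $P$ has modulus at least $1/3$ in the sector
$|\arg z|\le1/\sigma$;
\item[\rm(b)] $\sum_{j\ge1}|\alpha_j|e^{-j}\le1/\sigma$;
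\item[\rm(c)] $\max_j|\alpha_j|e^{2j}\ge\exp(\sigma^{5/2-6\eps})$.
\end{itemize}
\end{proposition}

\begin{remark}
Here is an informal account of the exponent. In a sector of opening $1/\sigma$, one monomial
can overtake another without creating a zero only if their degrees differ by $O(\sigma)$.
There is room for about $\sigma$ such events per unit of $\log|z|$, which gives the
conjectured rate $\sigma^2$. However, a block of about $\sigma$ consecutive terms can have
about $\sqrt\sigma$ zeros just outside the sector while its proper sections stay away from
zero. Such a block locally imitates a monomial whose degree exceeds its own by
$\sigma^{3/2}$. At a degenerate critical point of their ratio, that monomial can overtake
the block slowly. This gives the rate $\sigma^{5/2}$.
\end{remark}

\subsection{The sharp exponent}

\begin{theorem}\label{th:bound}
Let $f$ be entire, and assume that all but finitely many of its sections are zero-free in
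$\cP_\tau$. Then, for some constant $C$ and all $r\ge2$,
\[
\log M_f(r)\le Cr^{5\tau/4}(\log r)^6 .
\]
\end{theorem}

Note that $f$ is not assumed to have finite order. Applying the theorem to
$f(e^{i\theta}z)$ and recalling Theorem \ref{th:example}, we obtain the corrected form of the
conjecture.

\begin{corollary}
If $f$ has order $\lambda$ and $0<\tau<4\lambda/5$, then every rotation of $\cP_\tau$
contains zeros of infinitely many sections of $f$. For every $\lambda\in(0,\infty)$, this
statement fails at $\tau=4\lambda/5$.
\end{corollary}

\subsection{Real coefficients}

Our last result shows that the coefficients in Theorem \ref{th:example} cannot be real.

\begin{theorem}\label{th:real}
In the setting of Theorem \ref{th:bound}, assume that the $a_j$ are real. Then
$\log M_f(r)\le Cr^{\tau}(\log r)^3$ for all $r\ge2$.
\end{theorem}

\begin{remark}
The monograph \cite{ESV} also proposes a Modified Width Conjecture, which counts zeros in
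small discs. It is a different statement, and we make no claim about it.
\end{remark}

\section{The counterexample: Proof of Theorem \ref{th:example}}\label{sec:construction}

\subsection{Preparation}

Fix $0<\eps<1/10$ and an even integer $p\ge1/\eps$. For large $\sigma$, set
\[
q=\lfloor\sigma^{1-\eps}\rfloor,\quad b=\lfloor\sigma^{1-2\eps}\rfloor,\quad
R=2\lfloor\sigma^{1/2-2\eps}\rfloor,\quad K=\lfloor\sigma^{1/2-3\eps}\rfloor,\quad
L=\log^2\sigma,\quad h=q/\sigma .
\]
These choices make each of
\begin{equation}\label{small}
h,\qquad \frac{bL}{q},\qquad \frac{R^2\log^2R}{b},\qquad \frac{KL}{R},\qquad
Kh^{(p+1)/2}
\end{equation}
tend to zero as $\sigma\to\infty$. We write $z=e^{v/q}$, so that the sector
$|\arg z|\le1/\sigma$ corresponds to the strip $\cS=\{|\im v|\le h\}$.

\paragraph{Conventions.} In the proof of Proposition \ref{prop:poly}, positive constants $c,C$
depend only on $\eps$ and $p$. The symbol $o(1)$ refers to $\sigma\to\infty$ and is uniform in
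all other variables and indices.

\subsection{Step 1: Phases with degenerate critical points}

Let $E(u)=\sum_{l=0}^pu^l/l!$, which is positive on $\R$ because $p$ is even. Our model phase
is $\psi(u)=u-\log E(u)$. Since $\psi'(u)=u^p/(p!E(u))$,
\begin{equation}\label{model}
\psi(u)/u^{p+1}\ \text{ is analytic and positive on }\R .
\end{equation}
For $\rho\in[-1,-\frac12]\cup\{1\}$, let $\cA_\rho$ be the compact convex set of real
polynomials $A$ of degree at most $p$, with $A(0)=1$, whose coefficients differ from those of
$E(\rho u)$ by at most $\eta$. We fix $\eta=\eta(p)>0$ so small that all these polynomials
have degree exactly $p$ and no zeros in $|\im u|\le2\eta$. For such $A$, put
\[
X(u)=q(e^{u/q}-1),\qquad \Lambda_A(u)=\log A(X(u)),\qquad \Lambda_A(0)=0 .
\]
On $|\im u|\le\eta$ we have $X'=1+X/q$ and $|X(u)|\ge c\min(|u|,q)$, and
$X(u)=u+O(1/q)$ for bounded $u$. Hence $\Lambda_A$ is holomorphic on that strip, is real on
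$\R$, and satisfies
\begin{equation}\label{Lambda}
\re\Lambda_A(u)\ge-C,\qquad |\Lambda_A'(u)|\le\frac C{1+|u|}+\frac Cq .
\end{equation}

For $k\ge0$, set
\[
K_k=\min(2^k,K),\qquad n_k=\sum_{l<k}K_l,\qquad \fa_k=2kL,\qquad \fc_k=(2k-1)L ,
\]
and for $k\ge1$ set $\rho_k=K_{k-1}/K_k\in[\frac12,1]$. Given $A_k\in\cA_1$ and
$B_k\in\cA_{-\rho_k}$, we define $\phi_0=0$ and, for $k\ge1$,
\begin{align*}
\phi_k(v)&=\gamma_k+n_kv+K_k\big(\Lambda_{A_k}(v-\fa_k)+\Lambda_{B_k}(v-\fc_k)\big),\\
\ell_k(v)&=\phi_{k-1}(\fa_{k-1})+n_k(v-\fa_{k-1}),
\end{align*}
where $\gamma_k\in\R$ is determined by $\phi_k(\fc_k)=\phi_{k-1}(\fc_k)$. The next lemma says
that $\ell_k$ overtakes $\phi_{k-1}$ at $\fa_{k-1}$, that $\phi_k$ does so at $\fc_k$, and that
both events are slow.

\begin{lemma}\label{lem:phases}
One can choose the $A_k$, the $B_k$ and a constant $C_0$ so that, for every $k\ge1$, each of the
functions
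\[
\Theta(u)=(\ell_k-\phi_{k-1})(\fa_{k-1}+u),\qquad \Theta(u)=(\phi_k-\phi_{k-1})(\fc_k+u)
\]
has the following properties on $\cS$.
\begin{itemize}
\item[\rm(a)] If $|\re u|\ge C_0$, then $K_{k-1}/2\le\re\Theta(u)/\re u\le2K_{k-1}$.
\item[\rm(b)] If $|\re\Theta(u)|\le1$, then $\im\Theta(u)=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For any choice of the polynomials, \eqref{Lambda} gives
\[
\Theta(u)=K_{k-1}\big(u+O(\log(2+|u|)+|u|/q)\big).
\]
This proves (a), with some $C_0>2$. It remains to ensure (b) for $|\re u|\le C_0$. For
$\ell_1-\phi_0$, which equals $v$, this is clear.

We choose $(A_k,B_k)$ by induction on $k\ge1$. Write
\begin{align}
(\ell_{k+1}-\phi_k)(\fa_k+u)&=K_k\big(u-\Lambda_{A_k}(u)+r(u)\big),\label{cross1}\\
(\phi_k-\phi_{k-1})(\fc_k+u)&=K_k\big(\rho_ku+\Lambda_{B_k}(u)+\tilde r(u)\big).\label{cross2}
\end{align}
Here $r$ and $\tilde r$ collect the increments of those functions $\Lambda$ whose centres lie
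at distance at least $L$. They vanish at $0$, are real on $\R$, and depend continuously on
$(A_k,B_k)$. By \eqref{Lambda}, they are $O(1/L)$ on bounded subsets of $|\im u|\le\eta$.

Send $(A_k,B_k)$ to the pair of Taylor polynomials of degree $p$, in the local coordinate
$X(u)$, of $e^{u+r(u)}$ and $e^{-\rho_ku-\tilde r(u)}$. This map is continuous, and its values
lie within $o(1)$ of $(E(u),E(-\rho_ku))$. By Brouwer's theorem it has a fixed point in
$\cA_1\times\cA_{-\rho_k}$, which we take as $(A_k,B_k)$.

The brackets in \eqref{cross1} and \eqref{cross2} now vanish to order $p+1$ at $0$. On bounded
subsets of $|\im u|\le\eta$ they differ by $o(1)$ from $\psi(u)$ and $-\psi(-\rho_ku)$. By the
maximum principle, this remains true after division by $u^{p+1}$. In view of \eqref{model},
for $u\in\cS$ with $|\re u|\le C_0$, both functions therefore have the form
\[
\Theta(u)=K_ku^{p+1}g(u),\qquad c\le|g(u)|\le C,\qquad \arg g(u)=o(1).
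\]
If $|\re u|\le\sqrt h$, then $\Theta(u)=o(1)$ by \eqref{small}. Otherwise $\arg u$ is within
$\sqrt h$ of $\pi\Z$, so that $|\im\Theta(u)|=o(1)|\re\Theta(u)|$. This proves (b).
\end{proof}

\subsection{Step 2: A screening polynomial}

The function $e^{\phi_k}$ is a polynomial in $z$, but its own sections have zeros in the sector.
We shall hide them behind a polynomial whose proper sections are large and whose total is
very small. Let
\[
y_l=b\sin^2\frac{\pi l}{2R},\qquad m_l=\lfloor y_l\rfloor,\qquad
c_l=\frac{4R\,(b/4)^R}{\prod_{j\ne l}(m_l-m_j)}\qquad(0\le l\le R),
\]
and put $Y_j(\xi)=\sum_{l\le j}c_le^{m_l\xi}$ and $Y=Y_R$.

\begin{lemma}\label{lem:screen}
We have $0=m_0<\dots<m_R=b$ and $\sum_l|c_l|\le3R$. Moreover, the following hold for
$|\im\xi|\le1/\sigma$ and $0\le j<R$.
\begin{itemize}
\item[\rm(a)] If $|\xi|\le L/q$, then $Y_j(\xi)=(-1)^j+o(1)$.
\item[\rm(b)] If $\re\xi\ge0$, then $|Y_j(\xi)|\ge1/3$ and $\arg\big((-1)^jY_j(\xi)\big)=o(1)$.
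\item[\rm(c)] If $|\xi|\le2R/q$, then $|Y(\xi)|\le e^{-R}$.
\item[\rm(d)] If $\re\xi\ge R/q$, then $Y(\xi)\ne0$ and $\arg Y(\xi)=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $y_l$ are the Chebyshev extreme points of $[0,b]$. With $y_l$ in place of $m_l$, the
coefficients would be $(c_l^0)=(1,-2,2,\dots,-2,1)$, see \cite[Theorem 5.2]{Tr}. From
\begin{equation}\label{nodes}
|y_l-y_j|=b\sin\frac{\pi|l-j|}{2R}\sin\frac{\pi(l+j)}{2R}
\ge\frac b{R^2}\,|l-j|\min(l+j,\,2R-l-j)
\end{equation}
we get $\sum_{l\ne j}|y_l-y_j|^{-1}\le CR^2\log^2R/b=o(1)$, the sum being over all pairs. Hence
the $m_l$ are distinct and $\sum_l|c_l-c_l^0|=o(1)$.

In the ranges of (a) and (b), summation by parts now gives
\[
(-1)^je^{-m_j\xi}\,Y_j(\xi)=1+\sum_{l<j}(-1)^{j-1-l}I_l+o(1),\qquad
I_l=\int_{m_l}^{m_{l+1}}\xi e^{(s-m_j)\xi}\dd s .
\]
In case (a), $\sum|I_l|=O(bL/q)=o(1)$ and $e^{m_j\xi}=1+o(1)$, as required.

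In case (b), replacing $\xi$ by $\re\xi$ changes the sum by $O(b/\sigma)=o(1)$. For real
$\xi\ge0$ we have $I_l\ge0$ and $\sum I_l\le1$. By \eqref{nodes}, consecutive gaps between the
$y_l$ have ratio at most $3$, so those between the $m_l$ have ratio at most $4$. The integrand
is non-decreasing, whence $I_l\le4I_{l+1}$ and $I_{l+1}-I_l\ge-\frac35(I_l+I_{l+1})$. Pairing
each negative term with the following positive one, we see that the sum is at least $-3/5$.
Since $|e^{m_j\xi}|\ge1$ and $\arg e^{m_j\xi}=o(1)$, this proves (b).

Finally, $Y(\xi)$ is a multiple of the divided difference of $s\mapsto e^{s\xi}$ at the nodes
$m_l$. By the Hermite--Genocchi formula, there is a probability measure $\nu$ on $[0,b]$ with
\[
Y(\xi)=4R\,\frac{(b\xi/4)^R}{R!}\int e^{s\xi}\,\nu(\mathrm ds).
\]
In case (c) the modulus is at most $4R(Cb/q)^R\le e^{-R}$. In case (d) the argument is at most
$h+b/\sigma$ in absolute value.
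\end{proof}

\subsection{Step 3: Proof of Proposition \ref{prop:poly}}

Put $\xi_k=(v-\fa_{k-1})/q$ and
\[
F_k=e^{\phi_k},\qquad G_k=e^{\ell_k},\qquad Z_k=G_kY(\xi_k),\qquad
P_k=1+\sum_{l=1}^k(F_l+iZ_l).
\]
We take $P=P_{k_*}$ with $k_*=\lfloor q/(2L)\rfloor$.

The function $G_k$ is a multiple of $z^{qn_k}$, and $F_k=G_k\Pi_k(e^{\xi_k})$, where $\Pi_k$ is a
real polynomial of degree $d=2pK_k<b$. Thus the $k$-th \emph{block} $F_k+iZ_k$ involves only
degrees in $[qn_k,qn_k+b]$. As $b<q$, the blocks are disjoint and appear in increasing order.

At $v=\fc_k$, Lemma \ref{lem:phases}(a) shows that $F_k/G_k=F_{k-1}/G_k$ lies between
$e^{-2K_kL}$ and $e^{-K_kL/4}$. Also, $\Pi_k$ is a constant times the $K_k$-th power of
$A_k(X(v-\fa_k))B_k(X(v-\fc_k))$. The latter is a polynomial in $e^{\xi_k}$ with coefficients
$O(q^{2p})$. Its modulus is at least $c$ on $\cS$, and at most $CL^p$ at $\fc_k$. Writing
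$\|\cdot\|_1$ for the sum of the moduli of the coefficients, we deduce that
\begin{equation}\label{Pi}
\|\Pi_k\|_1\le e^{-K_kL/5},\qquad |G_k|\le e^{3KL}|F_k|\quad\text{on }\cS .
\end{equation}

We call a term \emph{negligible} against another if the ratio of their moduli is at most
$e^{-L/5}$. There are at most $\sigma$ terms, so the negligible ones have total relative size
$o(1)$. Let $v\in\cS$ and $u=\re v-\fa_{k-1}$. We claim that $Z_k$ is negligible against
\begin{equation}\label{Z}
F_{k-1}\ \text{ if }u\le-L,\qquad F_k\ \text{ if }-L\le u\le R,\qquad
\text{both }F_{k+1}\text{ and }G_{k+1}\ \text{ if }u\ge R .
\end{equation}
In the first case $|Z_k|\le3R|G_k|\le3Re^{-L/2}|F_{k-1}|$. In the second,
$|Z_k|\le e^{3KL-R}|F_k|$ by Lemma \ref{lem:screen}(c). In the third,
$|Z_k|\le3Re^{bu/q+3KL}|F_k|$, whereas $|F_{k+1}|$ and $|G_{k+1}|$ are at least
$e^{(u-3L)/2}|F_k|$. So \eqref{Z} follows from \eqref{small}.

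\paragraph{Sections made of complete blocks.} We show that
\begin{equation}\label{complete}
|P_k|\ge\tfrac12\max_{0\le l\le k}|F_l|\ge\tfrac12\qquad\text{on }\cS .
\end{equation}
By Lemma \ref{lem:phases}(a), all of $F_0,\dots,F_k$ but one are negligible against the largest,
unless $|\re v-\fc_l|<L/2$ for some $1\le l\le k$. In that case $F_{l-1}$ and $F_l$ remain, and
Lemma \ref{lem:phases}(b) gives $|F_{l-1}+F_l|\ge(1-e^{-1})\max(|F_{l-1}|,|F_l|)$. By \eqref{Z},
the $Z_l$ are negligible too, except possibly $Z_k$ when $u\ge R$. In this last range $F_k$ is
the largest of the $F_l$, and $\arg(F_k/G_k)=O(Kh/R)$ by \eqref{Lambda}. Lemma
\ref{lem:screen}(d) then gives $|F_k+iZ_k|\ge(1-o(1))|F_k|$. This proves \eqref{complete}.

\paragraph{Sections ending inside a block.} Any other section has the form
\[
P_{k-1}+G_k\Sigma,\qquad \Sigma=iY_j(\xi_k)+\Pi^*(w),\qquad w=e^{\xi_k},
\]
where $0\le j<R$ and $\Pi^*$ is a section of $\Pi_k$. By \eqref{Pi}, $\Pi^*(w)=o(1)$ for
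$|w|\le20d$. We distinguish three ranges of $u$.

If $u\le-L/2$, then $|G_k\Sigma|\le4Re^{-L/4}|F_{k-1}|$, and \eqref{complete} shows that the
section has modulus at least $1/3$.

If $|u|\le L/2$, then $P_{k-1}=(1+o(1))F_{k-1}$ and $|F_{k-1}|\ge1$. Moreover
$\Sigma=\pm i+o(1)$ by Lemma \ref{lem:screen}(a). By Lemma \ref{lem:phases}(b), either the moduli
of $G_k$ and $F_{k-1}$ differ by a factor at least $e$, or $\arg(G_k/F_{k-1})=o(1)$. In both
cases the section has modulus at least $|F_{k-1}|/2$.

If $u\ge L/2$, then $|G_k|\ge e^{L/4}|F_{k-1}|\ge e^{L/4}$, and $P_{k-1}=o(1)G_k$ by \eqref{Z}. It
suffices to check that $|\Sigma|\ge1/4$. For $|w|\le20d$ this follows from Lemma
\ref{lem:screen}(b). For larger $w$, note that the zeros of $\Pi_k$ are $1+O(L/q)$ and that
$dL/q=o(1)$. Up to a common factor, the coefficients of $\Pi_k$ are therefore
$(-1)^l\binom dl(1+o(1))$. So for $|w|\ge20d$, $\Pi^*(w)$ equals its leading term up to a relative
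error of at most $1/9$, and its argument is within $1/5$ of $\pi\Z$. Since $iY_j$ is almost purely
imaginary, $|\Sigma|\ge\frac9{10}|Y_j|\ge1/4$. This completes the proof of (a).

\paragraph{Size of the coefficients.} At $v=-q$, that is at $z=1/e$, Lemma \ref{lem:phases}(a)
gives $G_k\le e^{-q/2}F_{k-1}\le e^{-q/2}$. Hence $\sum_{j\ge1}|\alpha_j|e^{-j}\le4Rk_*e^{-q/2}$,
which proves (b). The lowest monomial of the last block is $(i+o(1))G_{k_*}$. We have
$G_{k_*}=F_{k_*-1}\ge1$ at the point $\fa_{k_*-1}\le q$. Thus $G_{k_*}\ge e^{qn_{k_*}}$ at $v=2q$.
Since $qn_{k_*}\ge q^2K/(5L)$, this proves (c).\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:example}]
We construct polynomials $f_0=1,f_1,f_2,\dots$, each a section of the next, all of whose sections
are zero-free in $\cP_\tau$. Let $az^n$ be the leading term of $f_{k-1}$. The function
$g=f_{k-1}/(az^n)$ tends to $1$ at infinity, so $\inf_{\cP_\tau}|g|>0$. There is $c_0>0$ such
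that, for large $r$ and $\sigma=c_0r^{\tau/2}$, the set $\cP_\tau\cap\{|z|\ge r/e\}$ lies in the
sector $|\arg z|\le1/\sigma$. Take $P$ from Proposition \ref{prop:poly} with $\eps=1/(10+k)$, and set
\[
f_k(z)=f_{k-1}(z)+az^n\big(P(z/r)-1\big).
\]
The new sections are $az^n\big(g(z)-1+P^*(z/r)\big)$, where $P^*$ is a section of $P$. If $r$ is
large, they do not vanish in $\cP_\tau$, by (b) when $|z|\le r/e$ and by (a) when $|z|\ge r/e$.

By (b) and (c), we may also take $r=r_k\ge k$ so large that $|f_k-f_{k-1}|\le2^{-k}$ on $|z|\le k$,
and that some term of $f_k$ has modulus at least $\exp(r^{(5/2-7\eps)\tau/2})$ on $|z|=e^2r$. Then
$f=\lim f_k$ is entire, and its order is at least $5\tau/4$ by Cauchy's inequality. The order is at
most $5\tau/4$ by Theorem \ref{th:bound}, whose proof below is independent of this section.
\end{proof}

\section{The growth bound: Proof of Theorem \ref{th:bound}}\label{sec:bound}

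We show first that a fast increase of the central index forces strong cancellation in the series.
We then bound the amount of cancellation that zero-free sections allow. The notation of Section
\ref{sec:construction} is no longer in force. Constants may depend on $f$ and on $\cP_\tau$, but
not on the large parameter $T$.

\subsection{Preparation}

We may assume that $f$ is transcendental. After a dilation, we may also assume that $[1,\infty)$
lies in the interior of the zero-free region. By Hurwitz's theorem, $f$ has no zero on this
half-line. Put
\[
t_j(\zeta)=a_je^{j\zeta},\qquad S_j(\zeta)=s_j(e^\zeta),\qquad \mu(x)=\max_j|t_j(x)|,
\]
with $t_j=S_j=0$ for $j<0$. Let $N(x)$ be the largest index attaining $\mu(x)$. This central index
is non-decreasing and unbounded, and $\log\mu(x)-\log\mu(y)=\int_y^xN$.

Let $T$ be large, and set
\[
n=N(T),\qquad \sigma=C_1e^{\tau T/2},\qquad F=S_n,\qquad R_j=F-S_j\quad(j\le n).
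\]
Only indices up to $n$ occur from now on. We have $|t_j|\le Ce^{-j}$ and $|F|\ge c$ on $[0,1]$. So we
can fix $C_1$ and $j_1$, independent of $T$, such that
\begin{gather}
S_j\ne0\ \text{ on the discs }|\zeta-x|<1/\sigma\qquad(j\ge j_1,\ 0\le x\le T),\label{zerofree}\\
|R_j|<|F|/2\ \ (j\ge j_1)\quad\text{and}\quad |t_j|<n^{-2}|F|\ \ (j\ge n/2)\qquad\text{on }[0,1].
\label{initial}
\end{gather}
Our goal is the estimate
\begin{equation}\label{goal}
n\le C\sigma^{5/2}\,T\log^5n ,
\end{equation}
and we may assume that $n\ge\sigma^2$. Put $\delta=1/(2\sigma)$ and
$W=\lceil104\,\delta^{-1}\log n\rceil$, so that $W\le n/2$.

\begin{definition}
A pair $(j,\theta)$ with $j_1<j\le n$ and $1\le\theta\le T$ is a \textbf{contact} if
$|R_j|\le|F|/2$ on $[0,\theta]$ and $n^{-4}\le|t_j(\theta)/F(\theta)|\le1$.
\end{definition}

\begin{lemma}\label{lem:contact}
If $(j,\theta)$ is a contact, then $n^{-13}\le|t_j/F|\le n^{13}$ on $[\theta-\delta,\theta]$. If
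$(j',\theta')$ is another contact and $|\theta-\theta'|\le\delta/2$, then $|j-j'|\le W$.
\end{lemma}

\begin{proof}
We use Schottky's theorem in the form of Ahlfors \cite{Ah}: if $g$ is holomorphic in a disc with
centre $\theta$ and omits $0$ and $1$, then $\log|g|\le3(7+\log^+|g(\theta)|)$ on the concentric disc
of half the radius. By \eqref{zerofree}, this applies to $t_j/S_j=1-S_{j-1}/S_j$ and to its
reciprocal. Since $\frac12\le|S_j/F|\le\frac32$ on $[0,\theta]$, the first claim follows. For the
second, $\log|t_j/t_{j'}|$ is affine with slope $j-j'$, and it is bounded by $26\log n$ in absolute
value on an interval of length $\delta/2$.
\end{proof}

Divide the integers larger than $j_1$ into \textbf{cells} of $W$ consecutive integers, and divide
$[0,\infty)$ into \textbf{slabs} of length $\delta/2$. The \textbf{mass} of a cell is the number of
slabs that contain the time $\theta$ of a contact whose index $j$ lies in the cell. By Lemma
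\ref{lem:contact}, each slab contributes to at most two cells. Hence
\begin{equation}\label{mass}
\text{the total mass of all cells is at most }C\sigma T .
\end{equation}
The heart of the proof is the following statement.

\begin{proposition}\label{prop:band}
For every integer $j_0\in[n/2,n]$ there is an integer $\Delta\in[1,n]$ with the following properties.
Let $J=j_0-3\Delta$, let $\cB=\{J,\dots,j_0-1\}$, and let $m$ be the total mass of the cells that meet
$\cB$. Then
\begin{itemize}
\item[\rm(a)] $m\ge1$ if $J\ge n/2$;
\item[\rm(b)] $\Delta\le C(m+1)\,\sigma^{3/2}\log^5n$.
\end{itemize}
\end{proposition}

\subsection{Step 1: A point of strong cancellation}\label{sec:cancel}

Let $\theta_0$ be the first time in $[0,T]$ at which $\max_{j\ge j_0}|t_j|=n^{-2}|F|$. It exists because
$|F|\le(n+1)\mu$ and $N(T)=n$, and $\theta_0\ge1$ by \eqref{initial}. If $j'\ge j_0$ attains this
maximum, then $(j',\theta_0)$ is a contact. Moreover, $j_0-N$ is non-increasing on $[0,\theta_0]$, with
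values in $[1,n]$.

Divide $[\theta_0-\delta,\theta_0]$ into $\lceil\log_2n\rceil$ equal intervals. On one of them, say
$[x-\delta',x+\delta']$, the function $j_0-N$ drops by a factor at most $2$. We fix this point $x$ and set
\[
\Delta=j_0-N(x+\delta'),\qquad D=\delta'\Delta\ge\frac{c\,\Delta}{\sigma\log n}.
\]
Thus $J+\Delta\le N\le j_0-\Delta$ on $[x-\delta',x+\delta']$, and so
\begin{equation}\label{sides}
\mu(x+\delta')e^{-j_0\delta'}\le e^{-D}\mu(x),\qquad \mu(x-\delta')e^{J\delta'}\le e^{-D}\mu(x).
\end{equation}
By Lemma \ref{lem:contact}, for $y\in[x-\delta',x]$,
\begin{equation}\label{Fsmall}
|F(y)|\le n^{13}|t_{j'}(y)|\le n^{13}\mu(\theta_0)e^{-j_0(\theta_0-y)}\le n^{13}e^{-D}\mu(y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:band}(a)]
Let $j$ be the largest index such that $|t_j|\ge n^{-2}|F|$ somewhere on $[0,x]$. Then $N(x)\le j<j_0$,
so $j\in\cB$. If $J\ge n/2$, then by \eqref{initial}, $j$ forms a contact with the first such time.
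\end{proof}

We now transfer the cancellation \eqref{Fsmall} to the tails $R_j$.

\begin{lemma}\label{lem:moments}
Let $0\le y\le x$, and let $Q$ be a monic polynomial of degree $d\le n$ with all its zeros in $[-4n,4n]$.
Then
\[
\Big|\sum_{j\in\cB}R_j(y)e^{j(x-y)}Q(j)\Big|\le n^{C(d+1)}e^{-D/3}\mu(x).
\]
\end{lemma}

\begin{proof}
Let $\Psi(\zeta)=\sum_{j\in\cB}R_j(y)e^{j(\zeta-y)}$. Summation by parts gives
\begin{equation}\label{abel}
(1-e^{\zeta-y})\Psi(\zeta)=R_J(y)e^{J(\zeta-y)}-R_{j_0}(y)e^{j_0(\zeta-y)}
-F(\zeta)+S_J(\zeta)+R_{j_0}(\zeta).
\end{equation}
We claim that each term on the right is at most $n^Ce^{-D/3}\mu(x)$ for $|\zeta-x|\le1/(2n)$.

By \eqref{sides}, $|t_j(x)|\le e^{-D}\mu(x)$ for $j\le J$ and for $j\ge j_0$. This handles the second,
fourth and fifth terms. On the disc $|\zeta-x|<1/n$, the function $F$ is zero-free and bounded by
$e(n+1)\mu(x)$. So Harnack's inequality and \eqref{Fsmall} handle the third term.

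Consider the first term. If $y\le x-\delta'$, then $|R_J(y)|e^{J(x-y)}$ is at most
$(n+1)\mu(x-\delta')e^{J\delta'}$, because $|t_j(y)|e^{-Jy}$ increases with $y$ for $j>J$. We conclude by
\eqref{sides}. If $y\ge x-\delta'$, write $R_J=F-S_J$. Now $|S_J(y)|e^{J(x-y)}$ obeys the same bound, and
$|F(y)|e^{J(x-y)}\le n^{13}e^{-D}\mu(x)$ by \eqref{Fsmall}. The claim follows.

On one of the circles $|\zeta-x|=1/(2n)$ and $|\zeta-x|=1/(4n)$ we have $|1-e^{\zeta-y}|\ge c/n$. By
\eqref{abel} and the maximum principle, $|\Psi|\le n^Ce^{-D/3}\mu(x)$ for $|\zeta-x|\le1/(4n)$. The sum in
the lemma equals $Q(\mathrm d/\mathrm d\zeta)\Psi$ evaluated at $x$, so Cauchy's estimates finish the proof.
\end{proof}

\subsection{Step 2: The structure of the tails}

For $j\in\cB$, define the weight
\[
V_j=|F(x)|+\max_{0\le y\le x}|R_j(y)|e^{j(x-y)} .
\]
We split $\cB$ into its intersections with the cells of positive mass, and \textbf{gaps}. A gap is the
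non-empty intersection of $\cB$ with a maximal run of cells of mass zero, with the negative integers, or with
one of the singletons $\{0\},\dots,\{j_1\}$. There are at most $m+C$ gaps. The next two lemmas show that the
tails are almost constant on a gap, and that the weights have few levels on a cell.

\begin{lemma}\label{lem:gap}
For every gap $\Gamma$ and every $y\in[0,x]$, there is $\omega\in\mathbb C$ such that
\[
|R_j(y)-\omega|\,e^{j(x-y)}\le3n^{-3}V_j+n|F(x)|\qquad(j\in\Gamma).
\]
\end{lemma}

\begin{proof}
For the last two kinds of gaps, $R_j(y)$ does not depend on $j$. So let $\Gamma=\{j^-,\dots,j^+\}$ lie in cells
of mass zero. If $|R_j|<|F|/2$ on $[0,x]$ for all $j\in\Gamma$, then $|t_l(x)|\le|F(x)|$ for $j^-<l\le j^+$, and
$\omega=R_{j^+}(y)$ works.

Otherwise, let $\theta\in[1,x]$ be the first time at which $|R_j|=|F|/2$ for some $j\in\Gamma$. For
$j^-<l\le j^+$ we have $|t_l(\theta)|\le|F(\theta)|$. As $(l,\theta)$ is not a contact, it follows that
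$|t_l(\theta)|<n^{-4}|F(\theta)|$. Therefore $|R_j(\theta)|\ge|F(\theta)|/3$ for every $j\in\Gamma$, and
\[
|t_l(y)|e^{j(x-y)}=|t_l(\theta)|\,e^{j(x-\theta)}e^{(l-j)(y-\theta)}\le3n^{-4}V_j
\qquad\text{whenever }(l-j)(y-\theta)\le0 .
\]
We take $\omega=R_{j^+}(y)$ if $y\le\theta$, and $\omega=R_{j^-}(y)$ otherwise.
\end{proof}

\begin{lemma}\label{lem:cell}
The intersection of $\cB$ with a cell of mass $k$ can be divided into at most $k+1$ intervals of integers such
that $V_j\le n^{15}V_\ell$ on each of them, where $\ell$ is its right endpoint.
\end{lemma}

\begin{proof}
Let $\ell_0$ be the largest index of the intersection. For as long as possible, let $\ell_r$ be its largest index
below $\ell_{r-1}$ with $V_{\ell_r}>n^{15}V_{\ell_{r-1}}$. It suffices to attach to each $r\ge1$ a contact
$(l_r,\theta_r)$ in the cell, with the $\theta_r$ in distinct slabs.

From the definition of the weights,
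\[
V_{\ell_r}\le V_{\ell_{r-1}}+\sum_{\ell_r<l\le\ell_{r-1}}|t_l(x)|.
\]
So some $l$ in this range has $|t_l(x)|\ge n^{14}V_{\ell_{r-1}}>|F(x)|$. Hence there is a first time
$\theta_r\in[1,x]$ at which $|R_j|=|F|/2$ for some $j\in[\ell_r,\ell_0]$, and $|t_l(\theta_r)|\le|F(\theta_r)|$.
For $\ell_{r-1}\le j\le\ell_0$ we have $V_j\le V_{\ell_{r-1}}$ and $j\ge l$, whence
\begin{equation}\label{right}
|R_j(\theta_r)|\le V_je^{-l(x-\theta_r)}\le n^{-14}|t_l(\theta_r)|\le n^{-14}|F(\theta_r)| .
\end{equation}
The tail that reaches $|F|/2$ thus has index less than $\ell_{r-1}$. Comparing it with $R_{\ell_{r-1}}$, we find
$l_r\in(\ell_r,\ell_{r-1}]$ with $1/(3W)\le|t_{l_r}(\theta_r)/F(\theta_r)|\le1$. So $(l_r,\theta_r)$ is a contact.

If $1\le s<r$, then $\theta_r\le\theta_s$, and $|t_{l_s}(\theta_r)|\le2n^{-14}|F(\theta_r)|$ by \eqref{right}.
Lemma \ref{lem:contact} then forces $\theta_r<\theta_s-\delta$.
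\end{proof}

\subsection{Step 3: Fekete points and proof of Proposition \ref{prop:band}(b)}

If $D$ is too large, we shall contradict Lemma \ref{lem:moments}, using polynomials that single out either one
tail or one gap. Let $\beta$ be the least even integer with $3^\beta\ge n^{17}$, and let
\[
K=\big\lceil C_2(m+1)\sqrt\sigma\,\log^2n\big\rceil ,
\]
where $C_2$ will be chosen at the end. No constant denoted by $C$ depends on $C_2$. By \eqref{mass} and
$n\ge\sigma^2$, we have $\beta K\le n$ for large $T$. Assertion (b) follows from the bound $D\le C_3K\log^2n$. We
therefore assume that
\begin{equation}\label{contra}
D>C_3K\log^2n
\end{equation}
for a sufficiently large constant $C_3$, and derive a contradiction.

\paragraph{The extremal problem.} Since $t_{N(x)}=R_{N(x)-1}-R_{N(x)}$, there is $\ell_*\in\cB$ with
$V_{\ell_*}\ge\mu(x)/2$. The following closed subsets of $\R$ will be called \emph{pieces}: the convex hulls of the
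intervals from Lemma \ref{lem:cell}, for the cells of positive mass; the individual points of the gaps; and
$[\ell_*-1,\ell_*]$. A piece with right endpoint $\ell$ gets the value $n^{15}V_\ell$.

On the union $\mathcal E$ of the pieces, let $w(u)$ be the largest value of a piece containing $u$. Then $w$ is upper
semicontinuous, and $w(j)\ge V_j$ on $\cB$. Choose $u_1,\dots,u_K\in\mathcal E$ maximizing
$\prod_kw(u_k)\prod_{k<l}|u_k-u_l|^\beta$. These points are distinct, and
\begin{equation}\label{fekete}
w(u)\prod_{l\ne k}\Big(\frac{u-u_l}{u_k-u_l}\Big)^\beta\le w(u_k)\qquad(u\in\mathcal E).
\end{equation}
We say that $u_k$ is \emph{anchored} if it is the right endpoint of a piece of value $w(u_k)$. For an anchored point
$\ell$, let $\Gamma$ be the gap containing $\ell$, or $\Gamma=\{\ell\}$ if there is none. Let $\rho(\ell)\ge1$ be the
distance from $\ell$ to $\Z\setminus\Gamma$.

\begin{lemma}\label{lem:isolated}
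Under \eqref{contra}, no other point $u_l$ lies within distance $\rho(\ell)/4$ of an anchored point $\ell$.
\end{lemma}

\begin{proof}
Some $u\in[\ell_*-1,\ell_*]$ is at distance at least $1/(2K)$ from all the $u_l$. Applying \eqref{fekete} at this
point gives $V_\ell\ge n^{-C\beta K}\mu(x)$. Set
\[
Q(u)=\prod_{l:\,|u_l-\ell|>\rho(\ell)/4}\Big(\frac{u-u_l}{\ell-u_l}\Big)^\beta,\qquad
\mathcal M=\max_{j\in\cB}V_jQ(j)\ge V_\ell .
\]
The leading coefficient of $Q$ is at most $4^{\beta K}$, and $0\le Q\le n^{C\beta K}$ on $\cB$. If $C_3$ is large,
then \eqref{Fsmall}, Lemma \ref{lem:moments} and \eqref{contra} give, for all $y\in[0,x]$,
\begin{equation}\label{tiny}
|F(x)|\max_{\cB}Q\le n^{-4}\mathcal M,\qquad
\Big|\sum_{j\in\cB}R_j(y)e^{j(x-y)}Q(j)\Big|\le n^{-4}\mathcal M .
\end{equation}

Suppose that the lemma fails at $\ell$. Then $Q$ omits at least one factor of the product in \eqref{fekete}, and each
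omitted factor is at least $3^\beta$ on $\Z\setminus\Gamma$. Hence
\[
V_jQ(j)\le3^{-\beta}n^{15}V_\ell\le n^{-2}\mathcal M\qquad(j\in\cB\setminus\Gamma).
\]
So $\mathcal M$ is attained at some $j_*\in\Gamma$. Let $y$ attain the maximum defining $V_{j_*}$, and take $\omega$
from Lemma \ref{lem:gap}, whose conclusion is trivial when $\Gamma=\{\ell\}$. Using $|\cB|\le3n$ and the first bound in
\eqref{tiny}, we obtain
\[
\sum_{j\in\cB}R_j(y)e^{j(x-y)}Q(j)=\omega\sum_{j\in\Gamma}e^{j(x-y)}Q(j)+O(\mathcal M/n).
\]
The last sum has non-negative terms, and $|\omega|e^{j_*(x-y)}Q(j_*)=(1+O(1/n))\mathcal M$. This contradicts the second
bound in \eqref{tiny}.
\end{proof}

By Lemma \ref{lem:isolated}, a gap contains $O(1)$ anchored points with $\rho$ in any given dyadic range, hence
$O(\log n)$ in all. The cells of positive mass contain at most $2m+1$ of them. The number $m_1$ of anchored points thus
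satisfies
\begin{equation}\label{m1}
m_1\le C(m+1)\log n .
\end{equation}

\paragraph{The forces.} Put
\[
\varphi_k=\sum_{l\ne k}\frac1{u_k-u_l},\qquad \Phi=\sum_k|\varphi_k|,\qquad
g(z)=\sum_k\frac1{z-u_k},\qquad U(z)=\sum_k\frac{|\varphi_k|}{|z-u_k|}.
\]
A point that is not anchored can be moved slightly to the right within $\mathcal E$ without decreasing $w$. By maximality,
it has $\varphi_k\le0$. Since $\sum_k\varphi_k=0$, it follows that $\Phi\le2\sum_{u_k\text{ anchored}}|\varphi_k|$.

Partial fractions give the Stieltjes identity
\[
g(z)^2=\sum_k\frac1{(z-u_k)^2}+2\sum_k\frac{\varphi_k}{z-u_k}.
\]
For $\im z>0$ we have $\sum_k|z-u_k|^{-2}=|\im g(z)|/\im z$, and therefore
\begin{equation}\label{loop}
|g(z)|\le\frac1{\im z}+\sqrt{2U(z)} .
\end{equation}
Let $u_k$ be anchored. All other points are at distance more than $1/4$ from it, and
$|s^{-1}-s/(s^2+1)|\le4/(s^2+1)$ for $|s|\ge1/4$. Hence $|\varphi_k|\le5|g(u_k+i)|$. The anchored points are distinct
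integers, so the sum of $U(u_k+i)$ over them is at most $C\Phi\log n$. By \eqref{loop} and the Cauchy--Schwarz inequality,
$\Phi\le Cm_1+C\sqrt{m_1\Phi\log n}$. With \eqref{m1}, this gives
\[
\Phi\le Cm_1\log n\le C(m+1)\log^2n .
\]

\paragraph{Counting the points.} The points that are not anchored are covered by at most $2(m+1)$ intervals $[lW,(l+1)W]$,
$l\in\Z$. Put $z_l=lW+iW$. The $l$-th interval contains at most $2W|\im g(z_l)|$ points, and the sum of $U(z_l)$ over these
intervals is at most $C\Phi\log n/W$. Using \eqref{loop} and Cauchy--Schwarz once more, we arrive at
\[
K\le m_1+C(m+1)+C\sqrt{(m+1)W\Phi\log n}\le C(m+1)\sqrt\sigma\,\log^2n .
\]
This is false if $C_2$ is large enough. So \eqref{contra} cannot hold, and Proposition \ref{prop:band} is proved.\qed

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Apply Proposition \ref{prop:band} with $j_0=n$. Replace $j_0$ by $j_0-3\Delta-W$, and repeat until $j_0<n/2$. No cell meets two
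of the resulting sets $\cB$, and $m\ge1$ for all of them except possibly the last. By \eqref{mass}, the sum of the numbers
$m+1$ is at most $C\sigma T$. Therefore
\[
\frac n2\le\sum(3\Delta+W)\le C\sigma T\cdot\sigma^{3/2}\log^5n ,
\]
which is \eqref{goal}. It follows that $N(T)\le Ce^{5\tau T/4}T^6$. By integration, the same bound holds for $\log\mu(T)$. The
theorem follows because $M_f(r)\le2\mu(\log2r)$.
\end{proof}

\section{Real coefficients: Proof of Theorem \ref{th:real}}\label{sec:real}

We keep the notation of Section \ref{sec:bound}, and show that the cancellation \eqref{Fsmall} cannot be strong when the $a_j$ are
real. We may assume that $f(1)>0$. For $j\ge j_1$, the function $S_j$ has constant sign on $[0,\infty)$. Since $S_j(0)\to f(1)$, this
sign is positive, after increasing $j_1$ if necessary. Now
\[
F(x)=(1-e^{-1})\sum_{j\ge0}S_{\min(j,n)}(x+1)\,e^{-j},\qquad
|t_j(x)|\le\big(|S_j(x+1)|+|S_{j-1}(x+1)|\big)e^{-j}.
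\]
All terms of the series with $j\ge j_1$ are positive, so $\mu(x)\le CF(x)+Ce^{j_1x}$ on $[0,T]$. As $f$ is transcendental,
$e^{j_1x}=o(\mu(x))$. On any fixed compact interval, $F$ is bounded below for large $T$. Hence $F\ge c\mu$ on $[0,T]$.

Comparing with \eqref{Fsmall}, we get $D\le C\log n$. So Proposition \ref{prop:band}(b) improves to $\Delta\le C\sigma\log^2n$. The
iteration of Section \ref{sec:conclusion} has at most $C\sigma T$ steps, and now gives $n\le C\sigma^2T\log^2n$. Thus
$N(T)\le Ce^{\tau T}T^3$, and the theorem follows as before.\qed

\end{document}
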